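# Short proofs of two independence results on reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cummings and Shelah that, in $\omega_3$, reflection for sets of cofinality $\omega_1$ is compatible with dense non-reflection for sets of cofinality $\omega$. The method also yields their theorem in the opposite direction.

## 1 Introduction

A set $S\subseteq\omega_3$ *reflects* at an ordinal $\alpha<\omega_3$ of uncountable cofinality when it meets every club in $\alpha$. It is *non-reflecting* when there is no such $\alpha$. We use the notation of Cummings and Shelah [2].

**Definition 1.1** Put $S^3_m=\{\alpha<\omega_3:\operatorname{cf}(\alpha)=\omega_m\}$. For $m<2$:

1. $Ref(\aleph_3,\aleph_2,\aleph_m)$ says that each stationary subset of $S^3_m$ reflects at a point of $S^3_2$.
2. $Dnr(\aleph_3,\aleph_2,\aleph_m)$ says that each stationary subset of $S^3_m$ has a stationary subset reflecting at no point of $S^3_2$.
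3. $Snr(\aleph_3,\aleph_2,\aleph_m)$ says that for some $F:S^3_m\to\omega_2$, each $\alpha\in S^3_2$ has a club $C$ such that $F$ is strictly increasing on $C\cap S^3_m$.

By work of Baumgartner [1], both instances of $Ref$ hold after a weakly compact cardinal is Levy collapsed to $\omega_3$. Cummings and Shelah showed that either instance can hold while the other fails strongly. We reprove these two theorems from the same hypothesis.

**Theorem 3.8:** $Ref(\aleph_3,\aleph_2,\aleph_1)+Dnr(\aleph_3,\aleph_2,\aleph_0)$ is consistent relative to a weakly compact cardinal.

**Theorem 4.3:** $Ref(\aleph_3,\aleph_2,\aleph_0)+Snr(\aleph_3,\aleph_2,\aleph_1)$ is consistent relative to a weakly compact cardinal.

The first is the hardest result of [2] and is our main concern. Its proof there, the only one we know of, uses an iteration of length $\omega_4$. This alternately adds non-reflecting sets, and clubs on which their diagonal unions do not reflect. The iteration is analysed by induction, anticipated by a reverse Easton preparation guided by a diamond sequence, and finally supplied with a master condition. Lambie-Hanson's related theorem at $\aleph_{\omega\cdot2+1}$ [9, §4] also uses an alternating iteration.

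Here we take the ordinary Levy collapse and force once more, with Cohen conditions under a modified ordering. Each condition promises that from now on the *union* of the sets it mentions will be non-reflecting. This promise replaces the iteration, and limits are taken by forming unions. Reflection is read off from a single coordinate of the collapse, so no preparation, diamond sequence or lifted embedding is needed.

Several ideas are borrowed. Lemma 2.1 is Baumgartner's argument applied to a name, in the spirit of the axiom $\mathrm{MA}^+(\sigma\text{-closed})$ of [4]. The use of promises resembles Hechler's forcing for almost disjoint families [6]. Our "runs" are plays of a strategic closure game [5]; posets of partial plays are a known device, for which see [3], [8] and [10]. From [2] come the poset of Section 4, and the idea that keeping unions of the generic sets from reflecting in $S^3_1$ protects the stationary subsets of $S^3_1$.

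## 2 Preliminaries

We write $q\le p$ when $q$ is the stronger condition. A poset is $\omega_2$-closed if descending sequences of length less than $\omega_2$ have lower bounds. Standard facts about forcing and weak compactness can be found in [7].

Fix a weakly compact $\kappa$. Passing to $L$, we assume GCH. We use weak compactness in the following form: if $X\subseteq V_\kappa$, then any $\Pi^1_1$ statement true in $(V_\kappa,\in,X)$ is true in $(V_\alpha,\in,X\cap V_\alpha)$ for unboundedly many inaccessible $\alpha<\kappa$.

Let $\mathbb C_\alpha$ be the tree ${}^{<\omega_2}\alpha$, with longer sequences being stronger. Let $\mathbb L_\alpha$ be the product of the $\mathbb C_\nu$ for $0<\nu<\alpha$, with supports of size at most $\aleph_1$. Thus $\mathbb L_\kappa$ is $Coll(\omega_2,<\kappa)$. Fix an $\mathbb L_\kappa$-generic $G$ and put $W=V[G]$. In $W$ there are no new $\omega_1$-sequences of ordinals, $\kappa=\omega_3$, and GCH holds.

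By a *branch* of a tree we mean a chain meeting every level. If $e$ assigns a set to each node and $b$ is a branch, we put $e[b]=\bigcup_{t\in b}e(t)$. The generic branch is named by $\dot b$.

**Lemma 2.1** In $W$, let $\mathbb T$ be a tree isomorphic to $\mathbb C_\kappa$ and let $e:\mathbb T\to\mathcal P(\kappa)$. Suppose that $\mathbb T$ forces $e[\dot b]$ to be stationary in $\kappa$. Then $\mathbb T$ has a branch $b\in W$ such that, in $W$, the set $e[b]$ reflects at a point of $S^3_2$.

**Proof:** We may take $\mathbb T=\mathbb C_\kappa$, which belongs to $V$. Let $\ell\in G$ force the hypothesis about a name $\dot e$ for $e$. In $V$ put
$$X=\{(p,t,\sigma)\in\mathbb L_\kappa\times\mathbb C_\kappa\times\kappa: p\Vdash\sigma\in\dot e(t)\}.$$
View $X$ as an $\mathbb L_\kappa\times\mathbb C_\kappa$-name for $e[\dot b]$. The assertion that $(\ell,\emptyset)$ forces $X$ to be stationary is $\Pi^1_1$ over $(V_\kappa,\in,X)$. Indeed, names for subsets of $\kappa$ are coded by subsets of $V_\kappa$, and it is first order to say that such a name is forced to be club, or to meet $X$. So there is an inaccessible $\alpha<\kappa$ such that $\ell\in\mathbb L_\alpha$ and, in $\mathbb L_\alpha\times\mathbb C_\alpha$, the condition $(\ell,\emptyset)$ forces $X\cap V_\alpha$ to be stationary in $\alpha$.

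Let $b$ be the branch of $\mathbb C_\alpha\subseteq\mathbb C_\kappa$ given by coordinate $\alpha$ of $G$. The interpretation of $X\cap V_\alpha$ by $(G\cap\mathbb L_\alpha)\times b$ is a subset of $e[b]$. It is stationary in $\alpha$ in the model $V[G\cap\mathbb L_{\alpha+1}]$, where $\operatorname{cf}(\alpha)=\omega_2$. The rest of the collapse is $\omega_2$-closed, so it preserves both the cofinality of $\alpha$ and its stationary subsets. ∎

## 3 The main consistency result

From now on the ground model is $W$. Subsets and finite unions of non-reflecting sets are non-reflecting, and we use this without comment.

**Definition 3.1** A condition in $\mathbb Q$ is a triple $p=(a_p,\gamma_p,f_p)$ with
$$a_p\subseteq\omega_4,\quad |a_p|\le\aleph_2,\quad \gamma_p<\omega_3,\quad f_p\subseteq a_p\times(S^3_0\cap[0,\gamma_p]).$$
We call $\gamma_p$ the *height* of $p$. We let $q\le p$ iff

1. $a_q\supseteq a_p$, $\gamma_q\ge\gamma_p$ and $f_q\cap(a_p\times[0,\gamma_p])=f_p$;
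2. the set $B(q,p)=\{\delta>\gamma_p:(\xi,\delta)\in f_q\text{ for some }\xi\in a_p\}$ is non-reflecting.

For $\beta\le\omega_4$ let $\mathbb Q_\beta=\{p\in\mathbb Q:a_p\subseteq\beta\}$.

The order is transitive, since $r\le q\le p$ gives $B(r,p)\subseteq B(q,p)\cup B(r,q)$. Enlarging $a_p$ or $\gamma_p$ while keeping $f_p$ fixed always gives an extension of $p$.

**Lemma 3.2** $\mathbb Q$ has the $\aleph_4$-c.c., and each $\mathbb Q_\beta$ with $\beta<\omega_4$ is a complete suborder of size $\aleph_3$. Consequently every subset of $\omega_3$ added by $\mathbb Q$ has a $\mathbb Q_\beta$-name for some $\beta<\omega_4$.

**Proof:** By GCH and the $\Delta$-system lemma, among any $\aleph_4$ conditions there are two, $p$ and $q$, of the same height and such that $f_p$ and $f_q$ agree on $(a_p\cap a_q)\times\omega_3$. Their coordinatewise union extends both.

GCH also gives $|\mathbb Q_\beta|=\aleph_3$. Put $p{\restriction}\beta=(a_p\cap\beta,\gamma_p,f_p\cap(\beta\times\omega_3))$. This map preserves order and fixes $\mathbb Q_\beta$ pointwise. If $r\le p{\restriction}\beta$ in $\mathbb Q_\beta$, then $q=(a_p\cup a_r,\gamma_r,f_p\cup f_r)$ extends $r$ and $p$, because $B(q,r)=\emptyset$ and $B(q,p)=B(r,p{\restriction}\beta)$. So $\mathbb Q_\beta$ is a complete suborder. ∎

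**Definition 3.3** Let $\langle p_i:i<\lambda\rangle$ be descending, with strictly increasing heights. For limit $i\le\lambda$ put $\delta_i=\sup_{j<i}\gamma_{p_j}$. The sequence is a *run* if
$$\delta_i\notin B(p_i,p_j)\quad\text{whenever $j<i<\lambda$ and $i$ is a limit.}$$

To *prolong* a run is to append one term so that the result is a run. A run with a last term is prolonged by any extension of that term with greater height.

**Lemma 3.4** Every run in $\mathbb Q_\beta$ of limit length $\lambda\le\omega_2$ can be prolonged in $\mathbb Q_\beta$.

**Proof:** Let $u=(\bigcup_i a_{p_i},\delta_\lambda,\bigcup_i f_{p_i})$ and fix $j<\lambda$. Clause 1 of $u\le p_j$ is clear. For $j\le i<\lambda$ we have
$$B(u,p_j)\cap[0,\gamma_{p_i}]=B(p_i,p_j),$$
and $B(u,p_j)\subseteq\delta_\lambda$. So $B(u,p_j)$ can reflect only at $\delta_\lambda$. If $\operatorname{cf}(\lambda)>\omega$, then $\{\delta_i:j<i<\lambda,\ i\text{ limit}\}$ is a club in $\delta_\lambda$, and it misses $B(u,p_j)$ by the definition of a run. Thus $u\le p_j$. As $\delta_\lambda\notin B(u,p_j)$ for every $j$, the condition $u$ prolongs the run. ∎

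**Lemma 3.5** Let $H$ be $\mathbb Q_\beta$-generic, where $\beta\le\omega_4$. Then $W[H]$ has no new $\omega_2$-sequences of elements of $W$. Moreover, in $W[H]$ every subset of $H$ of size at most $\aleph_2$ has a lower bound in $H$.

**Proof:** Given $p$ and dense open sets $D_i$ for $i<\omega_2$, use Lemma 3.4 to build a run of length $\omega_2+1$ with $p_0=p$ and $p_{i+1}\in D_i$. Its last term lies in every $D_i$. Hence the intersection of $\aleph_2$ dense open sets is dense, which gives the first claim.

A set $A\subseteq H$ of size at most $\aleph_2$ therefore lies in $W$. For each $r\in A$, the conditions which extend $r$ or are incompatible with $r$ form a dense open set. A member of $H$ lying in all these sets is a lower bound for $A$. ∎

In particular $\mathbb Q$ preserves cofinalities. For $H$ as in the lemma and $p\in H$, define
$$T_\xi=\{\delta:(\xi,\delta)\in f_q\text{ for some }q\in H\},\qquad B(p)=\Big(\bigcup_{\xi\in a_p}T_\xi\Big)\setminus[0,\gamma_p].$$
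If $q\le p$ is in $H$, then $B(p)\cap[0,\gamma_q]=B(q,p)$. Since such $q$ have arbitrarily large heights, *$B(p)$ is non-reflecting*.

**Lemma 3.6** Let $H$ be $\mathbb Q$-generic. In $W[H]$, every stationary $S\subseteq S^3_0$ has a non-reflecting stationary subset.

**Proof:** Let $\dot S$ be a $\mathbb Q_\beta$-name for $S$, where $\beta<\omega_4$. A final segment of $T_\beta$ is contained in some $B(p)$, so it suffices to show that $S\cap T_\beta$ is stationary.

Suppose instead that $p\in H$ forces $\dot C$ to be a club missing $\dot S\cap\dot T_\beta$. For each $\eta<\omega_3$ choose $p_\eta\le p$ in $H$ and $c_\eta>\eta$ with $p_\eta\Vdash c_\eta\in\dot C$. As $S$ is stationary, there is $\delta\in S$ such that $c_\eta,\gamma_{p_\eta}<\delta$ for all $\eta<\delta$. Let $r\in H\cap\mathbb Q_\beta$ force $\delta\in\dot S$. By Lemma 3.5 there is $q$ below $r$ and all $p_\eta$ for $\eta<\delta$. We may assume $\beta\in a_q$ and $\delta\le\gamma_q$.

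Form $q'$ from $q$ by adding the pair $(\beta,\delta)$ to $f_q$. Then $q'\le r$, because $\beta\notin a_r$. Also $q'\le p_\eta$ for $\eta<\delta$, because $\delta>\gamma_{p_\eta}$ and $B(q',p_\eta)\subseteq B(q,p_\eta)\cup\{\delta\}$. So $q'$ extends $p$ and forces $\delta\in\dot C\cap\dot S\cap\dot T_\beta$, a contradiction. ∎

We turn to reflection. Fix $\beta<\omega_4$ and $p\in\mathbb Q_\beta$. Let $\mathbb T$ be the tree, in $W$, of runs in $\mathbb Q_\beta$ which begin with $p$ and have length less than $\omega_2$, ordered by end-extension. The union of a chain of fewer than $\omega_2$ nodes is a node, and a node at a limit level is the union of its predecessors. Each node has exactly $\kappa$ immediate successors, because $|\mathbb Q_\beta|=\kappa$, the node can be prolonged, and the height of the new term can be raised at will. A recursion on levels now gives $\mathbb T\cong\mathbb C_\kappa$.

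**Lemma 3.7** Suppose that $p$ forces in $\mathbb Q_\beta$ that $\dot E$ is a stationary subset of $S^3_1$. For $t\in\mathbb T$ put
$$e(t)=\{\sigma<\kappa:\text{some term of $t$ forces }\sigma\in\dot E\}.$$
Then $\mathbb T$ forces that $e[\dot b]$ is stationary in $\kappa$.

**Proof:** Let $s\in\mathbb T$ force that $\dot C$ is club in $\kappa$. We may assume that $s$ has a last term. We need a node $t^*$ extending $s$ and some $\sigma\in e(t^*)$ with $t^*\Vdash\sigma\in\dot C$. Their existence is a statement about $W$, so we may look for them in $W[H]$, where $H$ is $\mathbb Q_\beta$-generic and contains the last term of $s$. Forcing relations continue to be computed in $W$.

Let $E=\dot E^H$. Let $K$ be the set of nodes which extend $s$ and have a last term belonging to $H$.

$(*)$ For $t\in K$ and $\eta<\kappa$, there are $c>\eta$ and a proper extension $t'\in K$ of $t$ such that $t'\Vdash c\in\dot C$ and the last term of $t'$ has height above $\eta$.

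To see this, take any $r$ below the last term of $t$. Raise its height above $\max(\eta,\gamma_r)$ and append it to $t$. Extend the result to a node forcing some $c>\eta$ into $\dot C$, and prolong once more. The last terms of the nodes so obtained form a set in $W$ which is dense below the last term of $t$. So $H$ contains one of them, proving $(*)$. Fix a function $\Phi(t,\eta)=(t',c)$ choosing witnesses.

Let $\theta$ be large and regular. Since $\aleph_2^{\aleph_0}=\aleph_2$ in $W[H]$, there is a continuous chain $\langle N_\nu:\nu<\kappa\rangle$ of elementary submodels of $H(\theta)^{W[H]}$, each of size $\aleph_2$, with $s,H,\Phi\in N_0$ and $\{\nu\}\cup{}^\omega N_\nu\subseteq N_{\nu+1}$. Choose $\sigma\in E$ with $N_\sigma\cap\kappa=\sigma$, and put $N=N_\sigma$. As $\operatorname{cf}(\sigma)=\omega_1$, the model $N$ is closed under countable sequences. Fix $\langle\sigma_i:i<\omega_1\rangle$ cofinal in $\sigma$.

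We build an increasing chain of nodes $t_i\in K\cap N$ for $i<\omega_1$, starting with $t_0=s$. Once $t_i$ is defined, let $r_i$ be its last term, so that $\gamma_{r_i}<\sigma$. Choose a club $D_i\subseteq\sigma$ missing the non-reflecting set $B(r_i)$.

*Successor step.* Choose $\eta_i\in\bigcap_{j\le i}D_j$ above $\sigma_i$ and $\gamma_{r_i}$. Put $(t_{i+1},c_i)=\Phi(t_i,\eta_i)$. This pair lies in $N$, so $\sigma_i<c_i<\sigma$.

*Limit step.* Let $t=\bigcup_{j<i}t_j$. It lies in $N$ by closure, and in $\mathbb T$ by Lemma 3.5. By that lemma and elementarity, the $r_j$ for $j<i$ have a lower bound $r_i\in H\cap N$. The heights in $t$ have supremum $\delta=\sup_{j<i}\eta_j<\sigma$. For each $j<i$ we have $\delta\in D_j$ and $\delta>\gamma_{r_j}$, so $\delta\notin T_\xi$ for all $\xi\in a_{r_j}$. Every term $r$ of $t$ has $a_r\subseteq a_{r_j}$ for some $j<i$, whence $\delta\notin B(r_i,r)$. Thus $r_i$ prolongs $t$, and we put $t_i=t^\frown\langle r_i\rangle$.

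At the end, $t=\bigcup_{i<\omega_1}t_i$ is again a node of $\mathbb T$, and its heights have supremum $\sigma$. Choose $q\in H$ which is below all the $r_i$ and forces $\sigma\in\dot E$. The sets $B(q,r)$ are subsets of $S^3_0$ and so do not contain $\sigma$. Hence $t^*=t^\frown\langle q\rangle$ is a node, and $\sigma\in e(t^*)$. It forces every $c_i$ into $\dot C$, and therefore forces $\sigma\in\dot C$. ∎

**Theorem 3.8** If $H$ is $\mathbb Q$-generic over $W$, then
$$W[H]\models Ref(\aleph_3,\aleph_2,\aleph_1)+Dnr(\aleph_3,\aleph_2,\aleph_0).$$

**Proof:** Lemma 3.6 gives $Dnr(\aleph_3,\aleph_2,\aleph_0)$. Let $E\subseteq S^3_1$ be stationary in $W[H]$. For some $\beta<\omega_4$ it lies in $W[H\cap\mathbb Q_\beta]$, where it is also stationary. Fix a $\mathbb Q_\beta$-name $\dot E$ for it, and $p_0\in H\cap\mathbb Q_\beta$ forcing that $\dot E$ is a stationary subset of $S^3_1$.

Given $p\le p_0$ in $\mathbb Q_\beta$, form $\mathbb T$ and $e$ as above. By Lemmas 3.7 and 2.1, in $W$ there is a branch $b$ such that $e[b]$ reflects at some $\alpha\in S^3_2$. Now $\bigcup b$ is a run of length $\omega_2$, so by Lemma 3.4 it has a lower bound $q\le p$. Clearly $q\Vdash e[b]\subseteq\dot E$.

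By density some such $q$ lies in $H$. Since $\mathbb Q$ adds no subsets of the corresponding $\alpha$, the set $E$ reflects at $\alpha$ in $W[H]$. ∎

## 4 Another consistency result

The same method applies to the poset used in [2] to force $Snr(\aleph_3,\aleph_2,\aleph_1)$. We continue to work over $W$.

**Definition 4.1** A condition in $\mathbb P$ is a pair $p=(\gamma_p,f_p)$, where $\gamma_p<\omega_3$ is the height and $f_p:S^3_1\cap[0,\gamma_p]\to\omega_2$. We require that each $\alpha\le\gamma_p$ in $S^3_2$ has a club $C$ with $f_p$ strictly increasing on $C\cap S^3_1$. We let $q\le p$ iff $\gamma_q\ge\gamma_p$ and $f_q\supseteq f_p$.

A *run* in $\mathbb P$ is a descending sequence $\langle p_i:i<\lambda\rangle$ with strictly increasing heights, such that $f_{p_i}(\delta_i)=i$ whenever $i<\lambda$ has cofinality $\omega_1$. Here $\delta_i$ is as in Definition 3.3.

**Lemma 4.2** Every run in $\mathbb P$ of length at most $\omega_2$ can be prolonged. The conclusions of Lemma 3.5 hold for $\mathbb P$, and every condition has extensions of arbitrarily large height.

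**Proof:** If the run has a last term, raise its height by one. If the length $\lambda$ is a limit, take height $\delta_\lambda$ and the function $\bigcup_i f_{p_i}$, adding the pair $(\delta_\lambda,\lambda)$ when $\operatorname{cf}(\lambda)=\omega_1$. A new club is required only when $\lambda=\omega_2$, and then $\{\delta_i:i<\omega_2\text{ limit}\}$ serves.

The proof of Lemma 3.5 now applies, and shows that the intersection of $\aleph_2$ dense open sets is dense. Using this at limit stages, an induction on $\gamma<\omega_3$ shows that $\{p:\gamma_p\ge\gamma\}$ is dense. ∎

**Theorem 4.3** Over $W$, the poset $\mathbb P$ forces
$$Ref(\aleph_3,\aleph_2,\aleph_0)+Snr(\aleph_3,\aleph_2,\aleph_1).$$

**Proof:** By Lemma 4.2 and $|\mathbb P|=\aleph_3$, cofinalities are preserved and the generic function witnesses $Snr(\aleph_3,\aleph_2,\aleph_1)$.

Let $p$ force that $\dot E\subseteq S^3_0$ is stationary. Define $\mathbb T$ and $e$ as in Section 3, using runs in $\mathbb P$. Again $\mathbb T\cong\mathbb C_\kappa$. We check that $\mathbb T$ forces $e[\dot b]$ to be stationary.

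Given $s$ and $\dot C$, choose $H$, $E$, $K$ and $\Phi$ as in Lemma 3.7. This is possible because the proof of $(*)$ used only that heights can be raised and runs prolonged. Take $N\prec H(\theta)^{W[H]}$ containing $s$ and $\Phi$, with $N\cap\kappa=\sigma\in E$. Fix $\langle\sigma_n:n<\omega\rangle$ cofinal in $\sigma$. Put $t_0=s$ and $(t_{n+1},c_n)=\Phi(t_n,\sigma_n)\in N$, so that $\sigma_n<c_n<\sigma$.

The node $\bigcup_n t_n$ has length of cofinality $\omega$, so any lower bound prolongs it. Choose such a bound in $H$ which forces $\sigma\in\dot E$. The resulting node $t^*$ satisfies $\sigma\in e(t^*)$ and $t^*\Vdash\sigma\in\dot C$, as required.

Lemma 2.1 now gives a branch $b\in W$ such that $e[b]$ reflects at some $\alpha\in S^3_2$. By Lemma 4.2, $\bigcup b$ has a lower bound $q\le p$, and $\mathbb P$ adds no subsets of $\alpha$. So $q$ forces that $\dot E$ reflects at $\alpha$. ∎

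## References

[1] J. E. Baumgartner, A new class of order types, *Ann. Math. Logic* 9 (1976), 187–222.

[2] J. Cummings and S. Shelah, Some independence results on reflection, *J. London Math. Soc.* (2) 59 (1999), 37–49. arXiv:math/9703219.

[3] M. Foreman, Games played on Boolean algebras, *J. Symbolic Logic* 48 (1983), 714–723.

[4] M. Foreman, M. Magidor and S. Shelah, Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I, *Ann. of Math.* 127 (1988), 1–47.

[5] C. Gray, *Iterated forcing from the strategic point of view*, Ph.D. thesis, University of California, Berkeley, 1980.

[6] S. H. Hechler, Short complete nested sequences in $\beta N\setminus N$ and small maximal almost-disjoint families, *General Topology Appl.* 2 (1972), 139–149.

[7] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[8] B. König, Forcing indestructibility of set-theoretic axioms, arXiv:math/0605129.

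[9] C. Lambie-Hanson, Bounded stationary reflection II, arXiv:1505.03395.

[10] Y. Yoshinobu, The $*$-variation of the Banach–Mazur game and forcing axioms, arXiv:1503.06703.
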